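\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\swapnumbers
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{question}[thm]{Question}
\newcommand{\dcat}{d\mathrm{cat}}
\newcommand{\dTC}{d\mathrm{TC}}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\vcd}{vcd}
\DeclareMathOperator{\fd}{fd}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\sing}{sing}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\B}{\mathcal B}
\newcommand{\Sp}{\mathcal S_p}

\begin{document}

\title{Distributional category and complexity of groups with torsion}
\author{Claude}
\date{Autonomous unpublished manuscript}

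\begin{abstract}
We compute the distributional LS-category $\dcat(\Gamma)$ of every discrete group $\Gamma$ in terms of the normalizers of its finite $p$-subgroups. For a finite group $G$ we determine $\dTC(G)$ within a factor of two, and we compute it when $G$ is metanilpotent or $G=GL_n(\F_2)$, $n\ge5$. It follows that the ratio $\dTC(G)/\dcat(G)$ is unbounded.
\end{abstract}

\maketitle

\section{Introduction}

Probabilistic counterparts of the Lusternik--Schnirelmann category and of Farber's topological complexity were introduced by Dranishnikov and Jauhari~\cite{DJ} and by Knudsen and Weinberger~\cite{KW1}, who call them analog invariants. Let $\B_m(Z)$ be the space of probability measures on $Z$ supported on at most $m$ points. Then $\dTC(X)$ is the least $n$ for which one can assign to each pair $(x,y)\in X\times X$, continuously, a measure in $\B_{n+1}(X^{[0,1]})$ supported on paths from $x$ to $y$. Keeping $y$ at a base point gives $\dcat(X)$. For a discrete group $\Gamma$ one sets $\dcat(\Gamma)=\dcat(B\Gamma)$ and $\dTC(\Gamma)=\dTC(B\Gamma)$. As in~\cite{KW1,Dr2,JK}, measures carry the quotient topology. For finite groups the metric topology of~\cite{DJ} gives the same numbers~\cite{KW2}.

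Knudsen and Weinberger~\cite{KW1} showed that $\dcat(\Gamma)=\cd\Gamma$ for torsion free $\Gamma$ and that $\dcat(G)\le\dTC(G)\le|G|-1$ for finite $G$. The main theorem of Dranishnikov's paper~\cite{Dr1} is the equality
$$\dcat(\Z_p)=\dTC(\Z_p)=p-1$$
for prime $p$. In~\cite{KW2} it was extended to all finite $p$-groups, where both invariants equal $|G|-1$. For any other finite group, with a Sylow subgroup $P$ of the largest order, it was proved there that
$$\min\{2,[N(P):P]\}\cdot|P|\le\dcat(G)+1\le3|P|.$$
For infinite groups with torsion, Jauhari and Knudsen~\cite{JK} gave a lower bound for $\dcat$ in terms of the classifying space for proper actions.

Our main result is a formula for $\dcat$ that holds for all groups. Call a module over a group $W$ \emph{f-acyclic} if its Tate cohomology over every finite subgroup of $W$ vanishes. For $\Bbbk=\Z$ or $\F_p$ put
$$\fd_\Bbbk W=\sup\{i\mid H^i(W;M)\ne0\text{ for some f-acyclic $\Bbbk W$-module }M\}.$$
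This number is $\cd_\Bbbk W$ if $W$ is torsion free, $0$ if $W$ is finite, and $\vcd_\Bbbk W$ if $W$ has finite virtual cohomological dimension (Proposition~\ref{vcd}). For a subgroup $Q\le\Gamma$ of prime power order, possibly trivial, write $WQ=N(Q)/Q$ and
$$v(Q)=\begin{cases}
0&\text{if }WQ=1,\\
\max\{1,\fd_\Z\Gamma\}&\text{if }WQ\ne1\text{ and }Q=1,\\
\max\{1,\fd_{\F_p}WQ\}&\text{if }WQ\ne1\text{ and $Q\ne 1$ is a $p$-group.}
\end{cases}$$

\medskip
{\bf Theorem A.} (Theorem~\ref{main}) {\em For every discrete group $\Gamma$,
$$\dcat(\Gamma)+1=\sup_Q\ |Q|\,(v(Q)+1),$$
where $Q$ runs over the subgroups of prime power order, including the trivial one.}
\medskip

For abelian groups the same formula gives $\dTC$. For finite groups it shows that the lower bound of~\cite[Proposition 4.3]{KW2} is always attained.

\medskip
{\bf Theorem B.} (Corollary~\ref{finite}) {\em For every nontrivial finite group $G$,
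$$\dcat(G)+1=\max_P\ \min\{2,[N(P):P]\}\cdot|P|,$$
where $P$ runs over the Sylow subgroups of $G$.}
\medskip

The invariant $\dTC$ depends on more than the Sylow normalizers. In Section~\ref{sectc} we define integers $1\le\ell_p(G)\le u_p(G)\le2\ell_p(G)$ by means of the homology of posets of $p$-subgroups. Let $|G|_p$ denote the order of a Sylow $p$-subgroup.

\medskip
{\bf Theorem C.} (Theorems~\ref{tc} and~\ref{length}) {\em If the order of a finite group $G$ is not a prime power, then
$$\max_p\,(\ell_p(G)+1)|G|_p\le\dTC(G)+1\le\max_p\,(u_p(G)+1)|G|_p,$$
where $p$ runs over the prime divisors of $|G|$. The two bounds coincide if $G$ is solvable and has $p$-length one for all such $p$.}
\medskip

For example, for $n\ge5$ we obtain
$$\dcat(GL_n(\F_2))=2^{\binom n2}-1,\qquad \dTC(GL_n(\F_2))=n\,2^{\binom n2}-1.$$
Thus the classical inequality $\mathrm{TC}\le2\,\mathrm{cat}$ has no distributional version, whatever constant replaces $2$. We do not obtain the exact value of $\dTC$ for every finite group.

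The lower bounds rest on the generalized Sullivan conjecture, whose use in this subject is due to Knudsen and Weinberger~\cite{KW2}. Their upper bound comes from finite dimensional contractible $G$-complexes. We construct sections after $p$-completion instead, and then paste the primes together. This follows the pattern of the work of Jackowski, McClure and Oliver on maps between classifying spaces~\cite{JMO}. The connection between the obstruction groups in that work and posets of $p$-subgroups was developed by Grodal~\cite{Gr}.

\section{Preliminaries}

\subsection{Measures on groups}
A \emph{$\Gamma$-complex} is a simplicial set with an action of $\Gamma$. We use the same letter for its realization, and we take maps into Kan complexes to be simplicial when convenient. A \emph{homotopy fixed point} of $X$ is a $\Gamma$-map $E\Gamma\to X$ of realizations, where $E\Gamma$ is any free contractible $\Gamma$-complex.

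For a nonempty set $S$ and $m\ge 1$ the space $\B_m(S)$ is the $(m-1)$-skeleton of the simplex spanned by $S$, so it is $(m-2)$-connected. We identify it with the nerve of the poset of nonempty subsets of $S$ with at most $m$ elements.

\begin{prop}[\cite{Dr1}, {\cite[Section 2]{KW2}}]\label{char}
We have $\dcat(\Gamma)<m$ if and only if $\B_m(\Gamma)$ has a homotopy fixed point for the left action of $\Gamma$. We have $\dTC(\Gamma)<m$ if and only if it has one for the action $(a,b)g=agb^{-1}$ of $\Gamma\times\Gamma$.
\end{prop}

For the left action of a finite subgroup $Q$, invariant subsets are unions of cosets. Hence
\begin{equation}\label{fix}
\B_m(\Gamma)^Q=\B_k(Q\backslash\Gamma),\qquad k=\lfloor m/|Q|\rfloor,
\end{equation}
where $\B_0=\emptyset$. The group $WQ$ acts freely on $Q\backslash\Gamma$, and so it acts on~\eqref{fix} with finite stabilizers.

\subsection{The dimension $\fd$}
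For a pair of $W$-complexes $(Y,A)$ and a $W$-module $M$, let $H_W^*(Y,A;M)$ be the Borel cohomology and let $h_W^*(Y,A;M)$ be the cohomology of $\Hom_W(C_*(Y,A),M)$. By the isotropy spectral sequence~\cite[VII.7]{Br}, they agree if $W$ acts freely off $A$. They also agree if all stabilizers are finite and $M$ is f-acyclic. In the latter case
\begin{equation}\label{dim}
H^i_W(Y;M)=0\quad\text{for }i>\dim Y.
\end{equation}
Free $\Bbbk W$-modules are f-acyclic, and so are the modules on which the orders of all finite subgroups act invertibly. Clearly $\fd_{\F_p}W\le\fd_\Z W$.

\begin{prop}\label{vcd}
Let $W_0\le W$ be a torsion free subgroup of finite index. Then $\fd_\Bbbk W\ge\cd_\Bbbk W_0$, with equality if $\cd W_0<\infty$.
\end{prop}
\begin{proof}
Modules induced from $W_0$ are f-acyclic by the double coset formula, so Shapiro's lemma gives the inequality. If $\cd W_0<\infty$, then $W$ acts properly on a finite dimensional contractible complex~\cite[VIII.11]{Br}, and $n=\fd_\Bbbk W$ is finite by~\eqref{dim}. Take an f-acyclic $M$ with $H^n(W;M)\ne0$. The kernel of the epimorphism $\operatorname{Ind}_{W_0}^WM\to M$ is f-acyclic. Hence $H^n(W_0;M)$ maps onto $H^n(W;M)$.
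\end{proof}

\subsection{Completion}
Let $\eta:X\to\widehat X=\widehat X_p$ be the Bousfield--Kan $\F_p$-completion. It is functorial, preserves inclusions, and does not change discrete complexes. It is the limit of a natural tower of Kan fibrations
$$\cdots\to T_1X\to T_0X\to T_{-1}X=*,$$
where $T_0X$ consists of the $\F_p$-linear combinations of simplices of $X$ with coefficient sum $1$. We use two facts from~\cite[I.6, II.2, VI.5]{BK}.

\begin{enumerate}
\item[(C1)] If $X$ is $j$-connected, $j\ge0$, then the fibers of $T_sX\to T_{s-1}X$ are $j$-connected simplicial $\F_p$-vector spaces.
\item[(C2)] If $X$ is simply connected and each $\pi_i(X)$ has bounded torsion, then $\widehat X$ is simply connected and $\pi_i(\widehat X)=\widehat{\pi_i(X)}_p$.
\end{enumerate}
Here $\widehat M_p=\varprojlim M/p^jM$, and \emph{bounded torsion} means that the torsion subgroup has finite exponent. For such $M$ we have $\Hom(\Z_{p^\infty},M)=0$ and $\Ext(\Z_{p^\infty},M)=\widehat M_p$. So completion preserves short exact sequences of groups with bounded torsion.

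The next theorem is the generalized Sullivan conjecture.

\begin{thm}[\cite{Ca,DMN}]\label{sullivan}
Let $Q$ be a finite $p$-group and $X$ a finite dimensional $Q$-complex. Then $\widehat{X^Q}\to\Map(EQ,\widehat X)^Q$ is a weak equivalence.
\end{thm}

\subsection{Finite $p$-subgroups}
Let $E=E_p\Gamma$ be a classifying complex for the family of finite $p$-subgroups~\cite{Lu}. Its stabilizers are finite $p$-groups, and $E^Q$ is contractible for every finite $p$-subgroup $Q$, including $Q=1$. It is unique up to $\Gamma$-homotopy equivalence, and it is also a model for $E_pH$ for every $H\le\Gamma$.

Let $E^{>Q}$ be the subcomplex of points whose stabilizer properly contains $Q$. Normalizers grow in finite $p$-groups, so $E^{>Q}$ is the set of points of $E^Q=E_p(WQ)$ with nontrivial stabilizer in $WQ$. Let $\Sp(W)$ be the poset of nontrivial finite $p$-subgroups of $W$. Quillen's fiber lemma, applied to the map sending a simplex to its stabilizer, gives $E^{>Q}\simeq\Sp(WQ)$. Thus
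\begin{equation}\label{poset}
H_i(E^Q,E^{>Q};\F_p)=\widetilde H_{i-1}(\Sp(WQ);\F_p),
\end{equation}
where $\widetilde H_{-1}(\emptyset;\F_p)=\F_p$.

As usual, $O_p(H)$ is the largest normal $p$-subgroup of a finite group $H$. The $p$-rank of $H$ is the largest $r$ for which $(\Z_p)^r$ embeds in $H$.

\begin{thm}[{\cite[Sections 2 and 12]{Qu}}]\label{quillen}
Let $H$ be a finite group.

{\rm(a)} If $O_p(H)\ne1$, then $\Sp(H)$ is contractible.

{\rm(b)} If $H$ is solvable of $p$-rank $r$ and $O_p(H)=1$, then $\Sp(H)$ is homotopy equivalent to an $(r-1)$-dimensional complex, and $\widetilde H_{r-1}(\Sp(H);\Z)$ is a nonzero free abelian group.
\end{thm}

\section{Homotopy fixed points}

\subsection{Obstruction groups}
Fix a prime $p$ and let $E=E_p\Gamma$. For a finite $p$-subgroup $Q$ put
$$\lambda(Q)=\sup\{i\mid H^i_{WQ}(E^Q,E^{>Q};M)\ne0\text{ for some $\F_pWQ$-module }M\},$$
with $\sup\emptyset=-\infty$. These groups are computed by the complex of free $\F_pWQ$-modules $C(Q)=C_*(E^Q,E^{>Q};\F_p)$. If $\lambda(Q)$ is an integer, then the cohomology in degree $\lambda(Q)$ is right exact in $M$, so it is nonzero for some free module.

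The next lemma adapts an argument from the theory of proper actions; compare~\cite{KM,Lu,MP}.

\begin{lemma}\label{lambda}
Suppose that the finite $p$-subgroups of $\Gamma$ have bounded order. Let $Q$ be one of them and $W=WQ$. Let $k\ge-1$ be an integer such that $\lambda(Q')\le k$ for all finite $p$-subgroups $Q'>Q$. Then

{\rm(a)} $h^i_H(E^{>Q};M)=0$ for $i>k$, all $H\le W$, and all $\F_pH$-modules $M$;

{\rm(b)} $\lambda(Q)\le\max\{k+1,\fd_{\F_p}W\}$.
\end{lemma}
\begin{proof}
(a) Filter $C_*(E^{>Q};\F_p)$ by the order of stabilizers. The filtration is finite, and each quotient is the sum of the $C(Q')$ over the subgroups $Q'>Q$ of a given order. Let $\widetilde H\le N(Q)$ be the preimage of $H$. Applying $\Hom_H(-,M)$ to such a sum gives the product, over the $\widetilde H$-conjugacy classes of $Q'$, of the complexes
$$\Hom_{\widetilde H\cap N(Q')}(C(Q'),M).$$
Since $\lambda(Q')\le k$, the complex $C(Q')$ is $N(Q')$-equivariantly chain homotopy equivalent to a complex that is zero above degree $k$. This proves (a).

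(b) We may assume that $\fd_{\F_p}W<\infty$. If $H\le W$ is a finite $p$-group, then $E^Q$ is $H$-contractible. So (a) gives
$$h_H^i(E^Q,E^{>Q};M)=0\quad\text{for }i>k+1.$$
The case $H=1$ shows that the part of $C(Q)$ in degrees $\ge k+1$ is a free resolution of $K=\operatorname{coker}(C(Q)_{k+2}\to C(Q)_{k+1})$. The general case then shows that $K$ is projective over every finite $p$-subgroup of $W$. Hence $\Hom_{\F_p}(K,M)$ is f-acyclic for every $\F_pW$-module $M$, by restriction to Sylow $p$-subgroups. For $j>\fd_{\F_p}W$ we get
$$H_W^{k+1+j}(E^Q,E^{>Q};M)=\Ext^j_{\F_pW}(K,M)=H^j(W;\Hom_{\F_p}(K,M))=0.$$
Thus $\lambda(Q)<\infty$, and it suffices to consider a free module $F$. Since $F$ is f-acyclic, there is an exact sequence
$$h_W^{i-1}(E^{>Q};F)\to H^i_W(E^Q,E^{>Q};F)\to H^i(W;F).$$
Both outer terms vanish for $i>\max\{k+1,\fd_{\F_p}W\}$.
\end{proof}

\begin{cor}\label{lambdafinite}
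If $\Gamma$ is finite, then $\lambda(Q)=\sup\{i\mid\widetilde H_{i-1}(\Sp(WQ);\F_p)\ne0\}$.
\end{cor}
\begin{proof}
Downward induction on $|Q|$ gives $\lambda(Q)<\infty$, so $\lambda(Q)$ is detected by free modules. Over a finite group these are coinduced from the trivial subgroup. Now apply~\eqref{poset}.
\end{proof}

\subsection{Homotopy fixed points at one prime}
We give a necessary condition and a sufficient condition.

\begin{prop}\label{necessary}
Let $X$ be a finite dimensional $\Gamma$-complex with a homotopy fixed point.

{\rm(a)} For every finite $p$-subgroup $Q$ the set $X^Q$ is nonempty. If it is discrete, then $WQ$ fixes a point of it.

{\rm(b)} The projection $C_*(X\times E;\F_p)\to C_*(E;\F_p)$ has an equivariant chain section $\Phi$ which takes $C_*(E^Q;\F_p)$ to $C_*(X^Q\times E^Q;\F_p)$ for every such $Q$.
\end{prop}
\begin{proof}
The $\Gamma$-complex $Y=\Map(E\Gamma,\widehat X)$ contains $\widehat X$ as the constant maps, and it has a fixed point $y$. By induction over the skeleta we construct a $\Gamma$-map $f:E\to\widehat X$ with $f(E^Q)\subset\widehat{X^Q}$ for all $Q$, together with a $\Gamma$-homotopy in $Y$ from $f$ to the constant map at $y$. On the boundary of a cell with stabilizer $Q$, the map takes values in $\widehat{X^Q}$ and the homotopy takes values in $Y^Q$. By Theorem~\ref{sullivan} the inclusion $\widehat{X^Q}\to Y^Q$ is a weak equivalence, so both extend over the cell. We extend them over its orbit by equivariance.

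Part (a) follows, since $E^Q$ is nonempty and connected. For (b), write the image of $f(e)$ in $T_0X$ as $\sum a_xx$, where $e$ is a simplex of $E$ and $\sum a_x=1$. If $e\in E^Q$, only simplices of $X^Q$ occur in this sum. The formula $\Phi(e)=\sum a_x(x,e)$ defines a map of simplicial vector spaces with the required properties.
\end{proof}

\begin{prop}\label{carrier}
Suppose that the finite $p$-subgroups $Q$ of $\Gamma$ have bounded order. Let $X$ be a $\Gamma$-complex with nonempty subcomplexes $X_Q\subset X^Q$ such that $gX_Q=X_{gQg^{-1}}$ and $X_{Q'}\subset X_Q$ for $Q\le Q'$. Suppose that $X_Q$ is connected and $(\lambda(Q)-1)$-connected whenever $WQ\ne1$. Then $\widehat X$ has a homotopy fixed point.
\end{prop}
\begin{proof}
It suffices to construct a $\Gamma$-map $f:E\to\widehat X$. We define it on the sets $E^Q$ by downward induction on $|Q|$, so that $f(E^Q)\subset\widehat{X_Q}$. The points with stabilizer conjugate to $Q$ form the set $\Gamma\times_{N(Q)}(E^Q\setminus E^{>Q})$. So for one $Q$ in each conjugacy class we have to extend a given $WQ$-map $E^{>Q}\to\widehat{X_Q}$ over $E^Q$.

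If $WQ=1$, then $E^{>Q}$ is empty and we take a constant map. Otherwise we construct compatible extensions $E^Q\to T_sX_Q$ by induction on $s$. By (C1) the fiber $\mathcal F_s$ of $T_sX_Q\to T_{s-1}X_Q$ is connected and simple. As $E^Q$ is contractible and $WQ$ acts freely off $E^{>Q}$, the obstructions to the $s$-th lift lie in the groups
$$H^{i+1}_{WQ}(E^Q,E^{>Q};\pi_i(\mathcal F_s)),$$
whose coefficients are $\F_pWQ$-modules. For $i<\lambda(Q)$ the coefficients vanish by (C1). For $i\ge\lambda(Q)$ the groups vanish by the definition of $\lambda(Q)$. The limit over $s$ is the required extension.
\end{proof}

\subsection{Pasting the primes}

\begin{thm}\label{paste}
Let $n\ge2$, let $\fd_\Z\Gamma\le n$, and suppose that the set $\Pi$ of prime orders of elements of $\Gamma$ is finite. Let $X$ be an $(n-1)$-connected $\Gamma$-complex of dimension at most $n$. Suppose that a free contractible $\Gamma$-complex $D$ has invariant subcomplexes $D_p$, $p\in\Pi$, such that
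\begin{enumerate}
\item there is a $\Gamma$-map $f_p:D_p\to\widehat X_p$;
\item $H^i_\Gamma(D,D_p;M)=0$ for $i>n$ and all $\F_p\Gamma$-modules $M$;
\item $H^i_\Gamma(D_p;F)=0$ for $i\ge n$ and all free $\F_p\Gamma$-modules $F$.
\end{enumerate}
Then $X$ has a homotopy fixed point.
\end{thm}
\begin{proof}
For a $\Z\Gamma$-module $M$ with bounded torsion let $\mathbb H^*(M)$ be the cohomology of the complex of equivariant cochains
$$C^i_\Gamma(D;M)\oplus\prod_{p\in\Pi}C_\Gamma^{i-1}(D_p;\widehat M_p),\qquad \delta(a,(e_p))=(\delta a,(\eta a-\delta e_p)),$$
where $\eta$ denotes restriction followed by completion. There is an exact sequence
\begin{equation}\label{cone}
\cdots\to\mathbb H^i(M)\to H^i(\Gamma;M)\xrightarrow{\ \eta\ }\prod_pH^i_\Gamma(D_p;\widehat M_p)\to\mathbb H^{i+1}(M)\to\cdots.
\end{equation}
We first show that
\begin{equation}\label{vanish}
\mathbb H^i(M)=0\quad\text{for }i>n.
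\end{equation}

The module $\widehat M_p$ has a complete filtration with quotients $p^jM/p^{j+1}M$. If the $i$-th cohomology of a free complex vanishes with coefficients in all these quotients, then it vanishes with coefficients in $\widehat M_p$, by successive approximation of cochains. Hence (2) holds with coefficients $\widehat M_p$, and (3) holds with coefficients $\widehat F_p$ for every free $\Z\Gamma$-module $F$. Since also $H^i(\Gamma;F)=0$ for $i>n$, the sequence~\eqref{cone} proves~\eqref{vanish} for free modules.

Let $\Lambda=\Z[1/p\mid p\in\Pi]$. The sequence $0\to\Z\to\Lambda\to\bigoplus_{p\in\Pi}\Z_{p^\infty}\to0$ yields an exact sequence
$$0\to\Hom(\Lambda,M)\to M\to\prod_{p\in\Pi}\widehat M_p\to\Ext(\Lambda,M)\to0.$$
The outer terms are $\Lambda$-modules. So they are f-acyclic and have no cohomology above degree $n$. Together with (2), this shows that the map $\eta$ in~\eqref{cone} is an isomorphism for $i>n+1$. Thus $\mathbb H^i(M)=0$ for $i>n+2$ and all $M$ with bounded torsion. Now choose an exact sequence $0\to M'\to F\to M\to0$ with $F$ free. The module $M'$ is torsion free, so the sequence
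$$\mathbb H^i(F)\to\mathbb H^i(M)\to\mathbb H^{i+1}(M')$$
is exact. Downward induction on $i$ proves~\eqref{vanish}.

The complex $X$ is homotopy equivalent to a wedge of $n$-spheres. By Hilton's theorem~\cite{Hi}, $\pi_i=\pi_i(X)$ is a direct sum of copies of the groups $\pi_i(S^j)$, $j\le i$. So it has bounded torsion, and (C2) applies.

We construct a $\Gamma$-map $s:D\to X$ together with $\Gamma$-homotopies $h_p$ from $\eta s|_{D_p}$ to $f_p$. By connectivity, $s$ can be defined on $D^{(n)}$ and $h_p$ on $D_p^{(n-1)}$. Suppose that they are defined on $D^{(i)}$ and $D_p^{(i-1)}$ for some $i\ge n$. Let $c\in C^{i+1}_\Gamma(D;\pi_i)$ be the obstruction cocycle of $s$. Let $d_p\in C^i_\Gamma(D_p;\pi_i(\widehat X_p))$ be the difference cochain of $\eta s$ and $f_p$ with respect to $h_p$. Since $f_p$ is defined on all of $D_p$, we have $\delta d_p=\eta c$. So $(c,(d_p))$ is a cocycle, and by~\eqref{vanish} there are cochains $a$ and $e_p$ with
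$$c=\delta a,\qquad d_p=\eta a-\delta e_p.$$
Changing $s$ on the $i$-cells by means of $a$ replaces $c$ by $0$ and $d_p$ by $-\delta e_p$. Changing $h_p$ over the $(i-1)$-cells by means of $e_p$ then replaces $d_p$ by $0$. Now $s$ extends to $D^{(i+1)}$ and $h_p$ extends to $D_p^{(i)}$. The values on each cell are changed at most once, so the induction produces $s$ on all of $D$.
\end{proof}

\section{$\dcat$ of discrete groups}

\subsection{The general formula}

\begin{thm}\label{main}
For every discrete group $\Gamma$,
$$\dcat(\Gamma)+1=\sup_Q\ |Q|\,(v(Q)+1),$$
where $Q$ runs over the subgroups of prime power order, including the trivial one.
\end{thm}
\begin{proof}
Let $m\ge1$, $X=\B_m(\Gamma)$, and $k_Q=\lfloor m/|Q|\rfloor$. By Proposition~\ref{char} we have to show that $X$ has a homotopy fixed point if and only if
\begin{equation}\label{cond}
v(Q)\le k_Q-1\quad\text{for all }Q.
\end{equation}

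Suppose that $X$ has a homotopy fixed point. Then $H^*(\Gamma;M)\to H^*_\Gamma(X;M)$ is injective for every $M$, so $\fd_\Z\Gamma\le m-1$ by~\eqref{dim}. If $m=1$, then $\Gamma$ fixes a point of the discrete set $X=\Gamma$, so $\Gamma=1$. This proves~\eqref{cond} for $Q=1$.

Let $Q$ be a nontrivial finite $p$-subgroup and $W=WQ$. By~\eqref{fix} and Proposition~\ref{necessary}(a) we have $k_Q\ge1$, and $k_Q\ge2$ if $W\ne1$. By Proposition~\ref{necessary}(b), for every $\F_pW$-module $M$ the map
$$H^*(W;M)=H^*_W(E^Q;M)\to H_W^*(X^Q\times E^Q;M)=H^*_W(X^Q;M)$$
is injective. So~\eqref{dim} gives $\fd_{\F_p}W\le\dim X^Q\le k_Q-1$. This proves~\eqref{cond}.

Conversely, assume~\eqref{cond}. Then all subgroups of prime power order have order at most $m$. If $m=1$, then $\Gamma=1$ and there is nothing to prove.

Let $m=2$. Every nontrivial finite subgroup $Q$ has order $2$ and satisfies $N(Q)=Q$. Rational modules are f-acyclic, so $\cd_{\mathbb Q}\Gamma\le1$. By Dunwoody's theorem~\cite{Du}, such a group acts on a tree $T$ without inversions and with finite stabilizers. The subtrees $T^Q$ with $|Q|=2$ are pairwise disjoint. For one $Q$ in each conjugacy class choose $x_Q\in X^Q$ and send $gT^Q$ to $gx_Q$. This is well defined because $N(Q)=Q$. The remaining cells of $T$ are free and $X$ is connected, so the map extends to a $\Gamma$-map $T\to X$. Composing it with a $\Gamma$-map $E\Gamma\to T$ gives a homotopy fixed point.

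Let $m\ge3$ and $n=m-1$. Then $\fd_\Z\Gamma\le n$, and the set $\Pi$ of Theorem~\ref{paste} is finite. Fix $p\in\Pi$. We claim that
\begin{equation}\label{bound}
\lambda(Q)\le k_Q-1
\end{equation}
for every finite $p$-subgroup $Q$, and we argue by downward induction on $|Q|$. For $Q'>Q$ we have $k_{Q'}\le\lfloor k_Q/2\rfloor\le k_Q-1$, so $\lambda(Q')\le k_Q-2$. Also $\fd_{\F_p}WQ\le v(Q)\le k_Q-1$. Lemma~\ref{lambda}(b) with $k=k_Q-2$ gives~\eqref{bound}.

By~\eqref{fix} the complex $X^Q$ is nonempty and $(k_Q-2)$-connected, and $k_Q\ge2$ if $WQ\ne1$. So Proposition~\ref{carrier} applies with $X_Q=X^Q$, and $\widehat X_p$ has a homotopy fixed point.

Let $D=E\Gamma\times\prod_{p\in\Pi}E_p\Gamma$, and let $D_p$ be the preimage of $(E_p\Gamma)^{>1}$ under the projection. We have just verified condition (1) of Theorem~\ref{paste}. The projection $(D,D_p)\to(E_p\Gamma,(E_p\Gamma)^{>1})$ induces isomorphisms in Borel cohomology. So condition (2) is~\eqref{bound} for $Q=1$. Condition (3) is Lemma~\ref{lambda}(a) for $Q=1$ and $k=m-2$, because free modules are f-acyclic. Therefore $X$ has a homotopy fixed point.
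\end{proof}

\subsection{Finite groups}

\begin{cor}\label{finite}
For a nontrivial finite group $G$,
$$\dcat(G)+1=\max_P\ \min\{2,[N(P):P]\}\cdot|P|,$$
where $P$ runs over the Sylow subgroups.
\end{cor}
\begin{proof}
Here $v(Q)=0$ if $N(Q)=Q$, and $v(Q)=1$ otherwise. A proper subgroup $Q$ of a Sylow subgroup $P$ contributes $2|Q|\le|P|$, so it can be ignored.
\end{proof}

In particular, $\dcat(G)=|G|-1$ if and only if $|G|$ is a prime power or twice a prime power. This settles the case $|G|=3p^s$, which was left open in~\cite[Theorem 1.1]{KW2}.

\subsection{Abelian and virtually torsion free groups}
For abelian $\Gamma$ the action of $\Gamma\times\Gamma$ in Proposition~\ref{char} factors through the split epimorphism $(a,b)\mapsto ab^{-1}$. Hence $\dTC(\Gamma)=\dcat(\Gamma)$, and Theorem~\ref{main} computes both. For example, if $q$ is the largest prime power dividing $r>1$, then
$$\dcat(\Z_r)=\dTC(\Z_r)=\begin{cases}q-1&\text{if }r=q,\\2q-1&\text{if }r\ne q.\end{cases}$$

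If $\vcd\Gamma<\infty$, then Proposition~\ref{vcd} gives $\fd_\Z\Gamma=\vcd\Gamma$ and $\fd_{\F_p}WQ=\vcd_{\F_p}C_\Gamma(Q)$, since $WQ$ and the centralizer $C_\Gamma(Q)$ have isomorphic torsion free subgroups of finite index.

\begin{example}
If $G$ is finite and its largest Sylow subgroup has order $q$, then $\dcat(\Z^n\times G)=(n+1)q-1$ for $n\ge1$. In $SL_2(\Z)=\Z_4*_{\Z_2}\Z_6$ the subgroups of orders $1,2,3,4$ contribute $2,4,6,4$ respectively. Hence $\dcat(SL_2(\Z))=5$.
\end{example}

\section{$\dTC$ of finite groups}\label{sectc}

\subsection{Lower and upper bounds}
Let $G$ be finite with a Sylow $p$-subgroup $P\ne1$. For $Q\le P$ the number $\lambda(Q)$ is given by Corollary~\ref{lambdafinite}, with $WQ=N_G(Q)/Q$. Define
\begin{align*}
\ell_p(G)&=\max\bigl(\{1\}\cup\{\lambda(Q)\mid Q\le P\}\bigr),\\
u_p(G)&=\max\bigl(\{1\}\cup\{\lambda(Q_1)+\lambda(Q_2)\mid Q_1,Q_2\le P,\ Q_1Q_2=P\}\bigr).
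\end{align*}
Since $\lambda(P)=0$, we have $\ell_p(G)\le u_p(G)\le2\ell_p(G)$. So the ratio of the two bounds below is less than $2$.

\begin{thm}\label{tc}
If $|G|$ is not a prime power, then
$$\max_p\,(\ell_p(G)+1)|G|_p\le\dTC(G)+1\le\max_p\,(u_p(G)+1)|G|_p.$$
\end{thm}
\begin{proof}
Let $\Gamma=G\times G$ act on $X=\B_m(G)$ as in Proposition~\ref{char}. Homology is taken with coefficients in $\F_p$.

\emph{The lower bound.} Suppose that $X$ has a homotopy fixed point. Fix $p$ and put $k=\lfloor m/|P|\rfloor$. We have $X^{P\times1}=\B_k(P\backslash G)$. The group $1\times G$ has no fixed point in $P\backslash G$, since $P\ne G$. So $k\ge2$ by Proposition~\ref{necessary}(a). It remains to show that $\lambda(Q)\le k-1$ for every $Q\le P$.

The group $W=N_G(Q)/Q$ acts through the second factor on $Z=X^{P\times Q}$ and on $Y=(E_p\Gamma)^{P\times Q}$, and $Y$ is a model for $E_pW$. Let $\sing$ denote the set of points with nontrivial stabilizer in $W$. By~\eqref{poset} and Proposition~\ref{necessary}(b),
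$$\widetilde H_{i-1}(\Sp(W))=H_i(Y,\sing Y)\quad\text{embeds in}\quad H_i(Z\times Y,\sing(Z\times Y)).$$
The skeleta of $Z$ give a spectral sequence converging to the groups on the right. Applying~\eqref{poset} to the stabilizers $W_\sigma$ of the nondegenerate simplices $\sigma$ of $Z$, we find that
$$\mathcal E^1_{a,b}=\bigoplus_{\dim\sigma=a}\widetilde H_{b-1}(\Sp(W_\sigma)).$$
It suffices to show that $\mathcal E^1_{a,b}=0$ for $a+b\ge k$.

An $a$-simplex $\sigma$ is a chain $F_0\subsetneq\dots\subsetneq F_a$ of nonempty sets of double cosets $PgQ$. Each double coset has at least $|P|$ elements, so $|F_a|\le k$. The stabilizer of $PgQ$ in $W$ is the image of $g^{-1}Pg\cap N_G(Q)$, which is a $p$-group. So the kernel of the action of $W_\sigma$ on $F_a$ is a normal $p$-subgroup.

If this kernel is nontrivial, then $\Sp(W_\sigma)$ is contractible by Theorem~\ref{quillen}(a). If it is trivial, then $W_\sigma$ embeds in the product of the symmetric groups of the $a+1$ nonempty sets $F_0$ and $F_j\setminus F_{j-1}$. The exponent of $p$ in $t!$ is at most $t-1$ for $t\ge 1$. Hence $|W_\sigma|_p\le p^{k-a-1}$ and $\dim\Sp(W_\sigma)\le k-a-2$. In both cases $\widetilde H_{b-1}(\Sp(W_\sigma))=0$ for $b\ge k-a$.

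\emph{The upper bound.} Let $m=\max_p(u_p(G)+1)|G|_p$, so that $m\ge3$. Fix $p$. Let $R\le\Gamma$ be a $p$-subgroup, with projections $Q_1$ and $Q_2$ to the two factors. Call a double coset $Q_1gQ_2$ \emph{good} if $Q_1$ and $gQ_2g^{-1}$ generate a $p$-group. Good double cosets exist by Sylow's theorem, and their sizes divide $|P|$. Let $w$ be the largest of these sizes.

Let $X_R\subset X^R$ be the nerve of the poset of nonempty unions of good double cosets having at most $m$ elements in total. This assignment is equivariant. For $R\le R'$, a good double coset for $R'$ is a union of good double cosets for $R$, so $X_{R'}\subset X_R$. Moreover, $X_R$ is the subdivision of a simplicial complex in which every set of at most $m/w$ vertices spans a simplex. So $X_R$ is $(\lfloor m/w\rfloor-2)$-connected. In particular it is connected, as $m\ge2|P|$.

We check that $\lambda(R)+1\le m/w$, using the model $E_p\Gamma=E_pG\times E_pG$. If $R\ne Q_1\times Q_2$, then $R$ is not a stabilizer and $\lambda(R)=-\infty$. If $R=Q_1\times Q_2$, then $\lambda(R)=\lambda(Q_1)+\lambda(Q_2)$ by Corollary~\ref{lambdafinite}, \eqref{poset} and the K\"unneth formula for pairs. When $w=|P|$, some product $Q_1\cdot gQ_2g^{-1}$ is a Sylow subgroup, so
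$$\lambda(R)+1\le u_p(G)+1\le m/w.$$
When $w<|P|$, we have
$$\lambda(R)+1\le2\ell_p(G)+1<2m/|P|\le m/w.$$

By Proposition~\ref{carrier}, $\widehat X_p$ has a homotopy fixed point for every $p$ dividing $|G|$. Apply Theorem~\ref{paste} with $n=m-1$ and $D_p=D=E\Gamma$. Condition (2) is trivial, and condition (3) holds because $\Gamma$ is finite. Thus $\dTC(G)<m$.
\end{proof}

\subsection{Exact values}
Let $O_{p'}(G)$ be the largest normal subgroup of order prime to $p$. A solvable group $G$ of order divisible by $p$ has \emph{$p$-length one} if $O_{p'}(G)P$ is normal in $G$. This holds for all $p$ if $G$ is metanilpotent, and so for all supersolvable and all metabelian groups.

\begin{thm}\label{length}
Let $G$ be solvable of $p$-length one, and let $K=O_{p'}(G)$. Let $r_p$ be the largest $p$-rank of $N_P(Q)/Q$ over the subgroups $Q\le P$ with $Q=C_P(C_K(Q))$. Then $\ell_p(G)=u_p(G)=\max\{1,r_p\}$.

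Consequently, if $G$ is solvable of $p$-length one for every prime divisor $p$ of $|G|$, and $|G|$ is not a prime power, then
$$\dTC(G)+1=\max_p\ \max\{2,r_p+1\}\cdot|G|_p.$$
\end{thm}
\begin{proof}
For $Q\le P$ put $\overline Q=C_P(C_K(Q))$, and call $Q$ \emph{closed} if $Q=\overline Q$. The operation $Q\mapsto\overline Q$ is monotone and $Q\le\overline Q$. Hence an intersection of closed subgroups is closed.

All $p$-subgroups of $G$ lie in $KP$, and $N_{KP}(Q)=C_K(Q)N_P(Q)$. Therefore $\Sp(WQ)=\Sp(H)$ for $H=C_K(Q)\rtimes(N_P(Q)/Q)$. The group $O_p(H)$ is the kernel $N_{\overline Q}(Q)/Q$ of the action on $C_K(Q)$, and it is trivial exactly when $Q$ is closed. By Theorem~\ref{quillen}, $\lambda(Q)$ is the $p$-rank of $N_P(Q)/Q$ if $Q$ is closed, and $\lambda(Q)=-\infty$ otherwise. This gives the value of $\ell_p(G)$.

Let $Q_1$ and $Q_2$ be closed subgroups with $Q_1Q_2=P$. Put $Q=Q_1\cap Q_2$, $A_1=N_{Q_2}(Q_1)$ and $A_2=N_{Q_1}(Q_2)$. Then $N_P(Q_i)=Q_iA_i$, so $A_i/Q\cong N_P(Q_i)/Q_i$. Also $A_1\cap A_2=Q$ and $[A_1,A_2]\le Q$. Hence $N_P(Q)/Q$ contains $A_1/Q\times A_2/Q$. Since $Q$ is closed, $\lambda(Q_1)+\lambda(Q_2)\le\lambda(Q)$. Thus $u_p(G)=\ell_p(G)$, and Theorem~\ref{tc} gives the formula for $\dTC(G)$.
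\end{proof}

\begin{example}
For a nilpotent group every $r_p$ is zero. Together with the case of $p$-groups, this shows that $\dTC(G)=\dcat(G)$ for all finite nilpotent groups. For the metabelian group $G=(S_3)^n\times\Z_{2^n}$ we have $r_2=n$ and $r_3=0$, and a Sylow $2$-subgroup is self-normalizing. So for $n\ge3$
$$\dcat(G)=4^n-1,\qquad\dTC(G)=(n+1)4^n-1.$$
\end{example}

\begin{prop}
For $G=GL_n(\F_2)$ with $n\ge5$,
$$\dcat(G)=2^{\binom n2}-1\quad\text{and}\quad\dTC(G)=n\,2^{\binom n2}-1.$$
\end{prop}
\begin{proof}
The unitriangular group $U$ is a self-normalizing Sylow $2$-subgroup of order $2^{\binom n2}\ge2^{2n}$. By the Borel--Tits theorem, the subgroups $Q\le U$ with $O_2(WQ)=1$ are the unipotent radicals $U_I$ of the standard parabolic subgroups. Here $I$ is the set of simple roots of the Levi factor $WU_I$. The poset $\mathcal S_2(WU_I)$ is homotopy equivalent to the Tits building of this factor~\cite[Section 3]{Qu}, which is a nonempty wedge of $(|I|-1)$-spheres. So $\lambda(U_I)=|I|$. Since $U_IU_J\subset U_{I\cap J}$, the equality $U_IU_J=U$ forces $I\cap J=\emptyset$. Hence $\ell_2(G)=u_2(G)=n-1$.

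Let $p$ be an odd prime divisor of $|G|$. Let $e\ge2$ be the order of $2$ modulo $p$, and let $j=\lfloor n/e\rfloor$. Then $|G|_p$ is the $p$-part of $(2^e-1)^jj!$, so
$$|G|_p<2^np^{j/(p-1)}\le2^{n+j}\le2^{3n/2}.$$
The dimension of $\Sp(WQ)$ gives $\lambda(Q)\le\log_p[P:Q]$. Also $[P:Q_1][P:Q_2]\le|P|$ whenever $Q_1Q_2=P$. Hence $u_p(G)\le\log_p|G|_p<n$. So the maxima in Corollary~\ref{finite} and Theorem~\ref{tc} are attained at the prime $2$.
\end{proof}

\begin{question}
Is the lower bound in Theorem~\ref{tc} attained for every finite group whose order is not a prime power?
\end{question}

\end{document}
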